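# A Neumann problem proof of the mixed Hodge–Riemann relations for valuations in degree and co-degree one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotrbatý and Wannerer derived the mixed hard Lefschetz theorem and Hodge–Riemann relations in co-degree one from Aleksandrov's theorem on the mixed volume form, and transferred them to degree one by the Alesker–Fourier transform. We prove both results without assuming either tool. One linear Neumann problem on the Euclidean ball gives the inequality, its equality case, and the injectivity of the Lefschetz map together. The passage to degree one reduces to Fourier series in the plane.

## 1. Introduction

### 1.1. General background

Smooth translation-invariant valuations on convex bodies carry two multiplications, the Alesker product and the Bernig–Fu convolution. Kotrbatý [15] conjectured that the resulting algebras satisfy the Hodge–Riemann relations familiar from Kähler geometry. For general smooth reference bodies, the first substantial case was settled by Kotrbatý and Wannerer [16]. It already contains the Aleksandrov–Fenchel inequality. Bernig, Kotrbatý and Wannerer [8] later treated the convolution in all degrees, using perturbation theory for unbounded operators.

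The difficulty in [16] lies in two quoted results. The first is Aleksandrov's determination of the signature and kernel of the mixed volume form [1], which he obtained by following eigenvalues along a deformation of the bodies. Shenfeld and van Handel [23] found a much shorter route to the signature. It combines a Bochner inequality with the spectral theorem and the simplicity of the top eigenvalue of a suitably weighted operator. The kernel then takes a further argument. Proofs by polytopes, such as [9], reach smooth bodies by approximation and so lose the kernel. The second quoted result is the existence of the Alesker–Fourier transform [3], whose construction was simplified by Faifman and Wannerer [11].

### 1.2. Main results

Let $n\ge2$. We write $V$ for the mixed volume in $\mathbb R^n$ and $\mathrm{Val}^\infty_k$ for the smooth translation-invariant valuations of degree $k$. A convex body is of class $C^\infty_+$ if its boundary is smooth and has positive Gauss curvature. Inequalities between valuations are meant pointwise. We give new proofs of the following two theorems.

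**Theorem 1.1** ([16, Theorem 1.1]). *Let $\psi_i=V(\,\cdot\,[n-1],C_i)$, where $C_1,\dots,C_{n-1}$ are of class $C^\infty_+$.*

(a) *Convolution with $\psi_1*\cdots*\psi_{n-2}$ is a topological isomorphism $\mathrm{Val}^\infty_{n-1}\to\mathrm{Val}^\infty_1$.*

(b) *Every $\phi\in\mathrm{Val}^\infty_{n-1}$ with $\phi*\psi_1*\cdots*\psi_{n-1}=0$ satisfies $\overline\phi*\phi*\psi_1*\cdots*\psi_{n-2}\le0$, with equality exactly for $\phi=0$.*

For $\phi$ of degree $k$, put $\sigma\phi(A)=(-1)^k\phi(-A)$.

**Theorem 1.2** ([16, Theorem 1.2]). *Let $\psi_i=V(\,\cdot\,,\mathcal C_i)$, where $\mathcal C_1,\dots,\mathcal C_{n-1}$ are $(n-1)$-tuples of centrally symmetric bodies of class $C^\infty_+$.*

(a) *Multiplication by $\psi_1\cdots\psi_{n-2}$ is a topological isomorphism $\mathrm{Val}^\infty_1\to\mathrm{Val}^\infty_{n-1}$.*

(b) *Every $\phi\in\mathrm{Val}^\infty_1$ with $\phi\cdot\psi_1\cdots\psi_{n-1}=0$ satisfies $\overline{\sigma\phi}\cdot\phi\cdot\psi_1\cdots\psi_{n-2}\ge0$, with equality exactly for $\phi=0$.*

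The idea for Theorem 1.1 is as follows. Represent a real $\phi$ by a function $f$ on the sphere. Choose convex functions $H_i$ on the unit ball $B$ whose gradients agree on the sphere with those of the support functions $h_{C_i}$. With $D$ the mixed discriminant, the hypothesis of (b) is precisely the solvability condition of the Neumann problem
$$D(\nabla^2U,\nabla^2H_1,\dots,\nabla^2H_{n-1})=0\ \text{ in }B,\qquad \partial_rU=f\ \text{ on }\partial B. \tag{1}$$
The divergence theorem and a pointwise matrix inequality then give
$$V(f,f,C_1,\dots,C_{n-2})\le\int_BD(\nabla^2U,\nabla^2U,\nabla^2H_1,\dots,\nabla^2H_{n-2})\,dx\le0. \tag{2}$$
Equality forces $U$ to be affine. Thus (2) replaces both the spectral analysis and the determination of the kernel.

For Theorem 1.2, we observe that multiplication by $\psi_1\cdots\psi_{n-2}$ averages over planar sections. A single explicit multiplier on spherical harmonics can then replace the Fourier transform of valuations. Section 5 recovers the geometric inequality of [16].

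The method has several sources. Reilly [21] and Kolesnikov and Milman [14] used the Neumann problem for the Laplacian inside a body, which covers the case $C_1=\dots=C_{n-1}$. Qiu and Xia [20] treated quermassintegrals by a nonlinear Neumann problem. Solving a linear equation to make a class pointwise primitive is the usual proof of the Hodge index theorem. It was brought to bear on mixed volumes, through convex potentials, by Gromov [13]; see also Wang [24]. What appears to be new is problem (1) and the first inequality in (2), which handle arbitrary reference bodies by real calculus on a fixed ball.

## 2. Preliminaries

We list the standard facts that will be used. Throughout, $B$ is the closed unit ball and $S=\partial B$. We write $\mathcal L\subset C^\infty(S)$ for the complex linear functions and $\mathcal L^\perp\subset C^\infty(S)$ for their $L^2$-orthogonal complement.

### 2.1. Valuation theory

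Let $\mathrm{Val}=\bigoplus_k\mathrm{Val}_k$ be the Banach space of continuous, translation-invariant, complex valuations. Then $\mathrm{Val}^\infty$ is the Fréchet space of its $GL(n)$-smooth vectors. Every element of $\mathrm{Val}_1$ is Minkowski additive [22, Chapter 6]. Every element of $\mathrm{Val}_{n-1}$ has the form
$$V(A[n-1],f)=\frac1n\int_Sf\,dS_{n-1}(A)$$
for a unique continuous $f$ orthogonal to $\mathcal L$, where $S_{n-1}(A)$ is the surface area measure [19].

The valuations $\mu_K=\mathrm{vol}(\,\cdot+K)$, with $K$ of class $C^\infty_+$, span a dense subspace of $\mathrm{Val}^\infty$. The convolution and the product are the continuous, commutative, associative bilinear operations determined by
$$\mu_K*\mu_L=\mu_{K+L},\qquad(\phi\cdot\mu_K)(A)=\int_{\mathbb R^n}\phi\big(A\cap(x-K)\big)\,dx. \tag{3}$$
The product adds degrees and commutes with restriction to linear subspaces. See [2, 3, 4, 6]. Polarizing the first formula gives
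$$V(\,\cdot\,[n-1],K_1)*\cdots*V(\,\cdot\,[n-1],K_k)=\frac{n!}{n^k(n-k)!}\,V(\,\cdot\,[n-k],K_1,\dots,K_k). \tag{4}$$

### 2.2. Convex geometry

The mixed discriminant $D$ is the polarization of the determinant on all real $n\times n$ matrices. It is determined by
$$n!\,D(a_1b_1^t,\dots,a_nb_n^t)=\det(a_1,\dots,a_n)\det(b_1,\dots,b_n).$$
The following properties can be read off from this formula.

- **(D1)** $D(ab^t,cd^t,\dots)=-D(ad^t,cb^t,\dots)$.
- **(D2)** $D$ vanishes if the images of all its arguments lie in one hyperplane.
- **(D3)** For $u\in S$, the number $nD(uu^t,M_2,\dots,M_n)$ is the mixed discriminant of the bilinear forms $M_2,\dots,M_n$ restricted to $u^\perp$.
- **(D4)** $D\ge0$ on positive semidefinite matrices. The inequality is strict if one of them is non-zero and the others are positive definite.

A function $f$ on $S$ is identified with its $1$-homogeneous extension, and $\nabla f,\nabla^2f$ are Euclidean derivatives. The image of $\nabla^2f(u)$ lies in $u^\perp$. A body $K$ is of class $C^\infty_+$ if and only if $h_K$ is smooth on $S$ and $\nabla^2h_K(u)$ is positive definite on $u^\perp$ for all $u$. Such support functions span $C^\infty(S)$. Hence $V$ extends symmetrically and multilinearly to smooth functions, and
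$$V(A,f_2,\dots,f_n)=\int_Sh_A\,D(uu^t,\nabla^2f_2,\dots,\nabla^2f_n)\,du. \tag{5}$$
If $u_1,\dots,u_{n-2}$ are linearly independent and $E$ is the plane orthogonal to them, the projection formula reads
$$V(f,g,[0,u_1],\dots,[0,u_{n-2}])=\frac2{n!}\,|u_1\wedge\dots\wedge u_{n-2}|\,V_E(f|_E,g|_E). \tag{6}$$
For these facts see [22, Sections 2.5 and 5.1–5.3].

### 2.3. Elliptic equations

We need two textbook forms of the Fredholm alternative.

- **(E1)** Let $c$ be a smooth field of symmetric positive definite matrices on $B$. If $g\in C^\infty(S)$ is real and $\int_Sg=0$, then some real $U\in C^\infty(B)$ satisfies $\operatorname{div}(c\nabla U)=0$ in $B$ and $\langle c\nabla U,u\rangle=g$ on $S$ [18, Chapter 2].
- **(E2)** The image of a formally self-adjoint elliptic operator on $C^\infty(S)$ is the orthogonal complement of its kernel [17, Theorem III.5.5].

## 3. Proof of Theorem 1.1

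We begin with the pointwise statement. Both it and the inductive argument, which we include for completeness, go back to Aleksandrov [1].

**Lemma 3.1.** *Let $M_1,\dots,M_{n-1}$ be positive definite and let $X\neq0$ be symmetric. If $D(X,M_1,\dots,M_{n-1})=0$, then $D(X,X,M_1,\dots,M_{n-2})<0$.*

*Proof.* Put $q(X,Y)=D(X,Y,M_1,\dots,M_{n-2})$ on symmetric matrices. Since $q(M_{n-1},M_{n-1})>0$, the claim says that $q$ has signature $(+,-,\dots,-)$. This holds when $M_1,\dots,M_{n-2}$ are the identity, and in particular for $n=2$, because then $n(n-1)q(X,X)=(\operatorname{tr}X)^2-\operatorname{tr}X^2$. The positive definite cone is connected, so it suffices to show that $q$ is non-degenerate for $n\ge3$.

Suppose $q(X,\cdot)=0$, and diagonalize $M_{n-2}=\sum_j t_je_je_j^t$ in an orthonormal basis. Since $q(X,e_je_j^t)=0$, (D3) and induction on $n$ give
$$D(X,X,M_1,\dots,M_{n-3},e_je_j^t)\le0,$$
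with equality only if the form $X$ vanishes on $e_j^\perp$. With the weights $t_j>0$, these numbers add up to $q(X,X)=0$. So $X$ vanishes on every $e_j^\perp$, and $X=0$ because $n\ge3$. ∎

For smooth maps $X_1,\dots,X_n\colon B\to\mathbb R^n$, consider the symmetric multilinear form
$$I(X_1,\dots,X_n)=\int_BD(dX_1,\dots,dX_n)\,dx.$$
We say that $X$ *fills* a real function $f\in C^\infty(S)$ if $X=\nabla f$ on $S$. Every such $f$ has a filling: multiply $\nabla f$ by a cutoff that vanishes near the origin.

**Lemma 3.2.** *Let $X_l$ fill $f_l$ for $l=2,\dots,n$. Let $X\colon B\to\mathbb R^n$ be any smooth map, and let $f(u)=\langle X(u),u\rangle$ be its normal component on $S$.*

(a) *The matrix field $c_{ij}=D(e_ie_j^t,dX_2,\dots,dX_n)$ satisfies*
$$D(dX,dX_2,\dots,dX_n)=\operatorname{div}(c^tX)\ \text{ in }B,\qquad cu=D(uu^t,\nabla^2f_2,\dots,\nabla^2f_n)\,u\ \text{ on }S.$$
*In particular, $I(X,X_2,\dots,X_n)=V(f,f_2,\dots,f_n)$.*

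(b) *If $f_3,\dots,f_n$ are support functions, then $V(f,f,f_3,\dots,f_n)\le I(X,X,X_3,\dots,X_n)$.*

*Proof.* First let $X_2,\dots,X_n$ be arbitrary smooth maps, and write $dX_l=\sum_k(\partial_kX_l)e_k^t$. By (D1), the expression $D(e_ie_j^t,(\partial_j\partial_kX_l)e_k^t,\dots)$ is skew in $j,k$. Hence $\sum_j\partial_jc_{ij}=0$. This proves the first formula in (a), and the divergence theorem gives
$$I(X,X_2,\dots,X_n)=\int_S\langle X,cu\rangle\,du=\int_SD(Xu^t,dX_2,\dots,dX_n)\,du. \tag{7}$$
By (D1) we also have $D(vu^t,au^t,\dots)=0$. So in the last integrand, each $dX_l$ may be replaced by any matrix that agrees with it on $u^\perp$. If $X_l$ fills $f_l$, we may use $\nabla^2f_l$, whose image lies in $u^\perp$.

(a) After this replacement, (D2) gives $\langle v,cu\rangle=D(vu^t,\nabla^2f_2,\dots,\nabla^2f_n)=0$ for $v\perp u$. This proves the formula for $cu$. The last claim follows from (7) and (5).

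(b) Write $X=Y+T$, where $Y$ fills $f$. Since $\langle\nabla f,u\rangle=f$, we have $\langle T,u\rangle=0$ on $S$. Applying (a) to the terms that contain $Y$ gives
$$I(X,X,X_3,\dots,X_n)=V(f,f,f_3,\dots,f_n)+I(T,T,X_3,\dots,X_n).$$
Differentiating $\langle T,u\rangle=0$ along $e\perp u$ yields $\langle dT\,e,u\rangle=-\langle T,e\rangle$. So on $u^\perp$, the map $dT$ equals $-uT^t$ plus a matrix with image in $u^\perp$. By (7) and (D2), the last term above is therefore the integral over $S$ of
$$-D(Tu^t,uT^t,\nabla^2f_3,\dots,\nabla^2f_n)=D(TT^t,uu^t,\nabla^2f_3,\dots,\nabla^2f_n)\ge0.$$
Here we used (D1) and (D4). ∎

We can now prove the theorem of Aleksandrov that is quoted in [16].

**Theorem 3.3.** *Let $C_1,\dots,C_{n-1}$ be of class $C^\infty_+$, and let $f\in C^\infty(S)$ satisfy $V(f,C_1,\dots,C_{n-1})=0$. Then $V(\overline f,f,C_1,\dots,C_{n-2})\le0$, with equality only if $f\in\mathcal L$.*

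*Proof.* Treating real and imaginary parts separately, we may assume that $f$ is real. After translations, each $C_i$ contains the origin in its interior.

Choose $\varepsilon>0$ so small that every $k_i=h_{C_i}-\varepsilon|x|$ is convex and exceeds $\varepsilon$ on $S$. Let $\theta\colon\mathbb R\to\mathbb R$ be smooth and convex, with $\theta=0$ on $(-\infty,\varepsilon/2]$ and $\theta'=1$ on $[\varepsilon,\infty)$. Then
$$H_i=\theta\circ k_i+\tfrac\varepsilon2|x|^2$$
is smooth on $B$, its Hessian is positive definite, and $\nabla H_i$ fills $h_{C_i}$.

Let $c$ be the matrix field that Lemma 3.2(a) assigns to $\nabla H_1,\dots,\nabla H_{n-1}$. It is symmetric, since $D$ is unchanged when all its arguments are transposed, and it is positive definite by (D4). On $S$ we have $cu=\rho u$ with $\rho>0$, and
$$\int_Sf\rho\,du=V(f,C_1,\dots,C_{n-1})=0.$$
So (E1) with $g=f\rho$ provides a solution $U$ of (1).

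The first inequality in (2) is now Lemma 3.2(b) for $X=\nabla U$. The second is Lemma 3.1 at each point of $B$. If the left side of (2) is zero, Lemma 3.1 forces $\nabla^2U=0$ everywhere. Then $\nabla U$ is constant and $f=\langle\nabla U,u\rangle$ is linear. ∎

It remains to express valuations by functions. The next lemma is known; see Alesker's appendix to [5]. We give a direct proof, which uses the distribution of Goodey and Weil [12].

**Lemma 3.4.** *The formulas $Ff(A)=V(A[n-1],f)$ and $Gf(A)=\int_Sh_Af\,du$ define topological isomorphisms $F\colon\mathcal L^\perp\to\mathrm{Val}^\infty_{n-1}$ and $G\colon\mathcal L^\perp\to\mathrm{Val}_1^\infty$.*

*Proof.* Up to a power of $|\det|$, the group $GL(n)$ acts on $Ff$ and $Gf$ by linear substitution in the homogeneous extension of $f$ of degree $1$ and $-n-1$, respectively. Hence $F$ and $G$ map continuously into $\mathrm{Val}^\infty$. By the open mapping theorem, it suffices to show that they are bijective.

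Each of them has a left inverse that is a bounded, injective, $SO(n)$-equivariant map from $\mathrm{Val}_{n-1}$, respectively $\mathrm{Val}_1$, into the annihilator of $\mathcal L$ in $C^2(S)^*$. For $F$, this follows from the description of $\mathrm{Val}_{n-1}$ in Section 2.1 and the open mapping theorem. For $G$, extend $\phi\in\mathrm{Val}_1$ linearly to the span of the support functions. Every real $g\in C^2(S)$ becomes a support function after adding a fixed multiple of $\|g\|_{C^2}$, so $|\phi(g)|\le \mathrm{const}\cdot\|\phi\|\,\|g\|_{C^2}$.

Now let $\phi$ be smooth, with associated distribution $f$. The spherical Laplacian $\Delta_S$ is a sum of squares of infinitesimal rotations, so $\Delta_S^jf\in C^2(S)^*$ for all $j$. The spherical harmonic components of $f$ therefore decay faster than any power of the degree. Thus $f\in\mathcal L^\perp$, and $\phi$ equals $Ff$, respectively $Gf$. ∎

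*Proof of Theorem 1.1.* Write $\phi=Ff$ with $f\in\mathcal L^\perp$. By (4) and linearity, the two convolutions in (b) are positive multiples of $V(f,C_1,\dots,C_{n-1})$ and $V(\overline f,f,C_1,\dots,C_{n-2})$. So (b) is Theorem 3.3.

By (4) and (5), the map in (a) sends $Ff$ to a fixed positive multiple of $G\mathcal Df$, where
$$\mathcal Df=D(uu^t,\nabla^2f,\nabla^2h_{C_1},\dots,\nabla^2h_{C_{n-2}}). \tag{8}$$
The operator $\mathcal D$ is elliptic by (D3) and (D4). It is formally self-adjoint because $\int_Sg\,\mathcal Df=V(g,f,C_1,\dots,C_{n-2})$. If $\mathcal Df=0$, then taking $g=h_{C_{n-1}}$ and $g=\overline f$ puts us in the equality case of Theorem 3.3. Hence $\ker\mathcal D=\mathcal L$. By (E2) and the open mapping theorem, $\mathcal D$ is a topological automorphism of $\mathcal L^\perp$. This proves (a). ∎

## 4. Proof of Theorem 1.2

We first recall two known product formulas [2, 4]. Write $\check w(u)=w(-u)$.

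**Lemma 4.1.** *Let $w,\rho\in\mathcal L^\perp$ and $\phi\in\mathrm{Val}^\infty$.*

(a) $Fw\cdot G\rho=\frac1n\big(\int_S\check w\rho\,du\big)\,\mathrm{vol}$.

(b) *If $\rho$ is even, then $(\phi\cdot G\rho)(A)=\frac12\int_S\int_{\mathbb R}\phi\big(A\cap(u^\perp+tu)\big)\,dt\,\rho(u)\,du$.*

*Proof.* (a) Dilating $A$ in (3) shows that the part of $G\rho\cdot\mu_K$ of degree $n$ is $G\rho(-K)\,\mathrm{vol}$. The part of $\mu_K$ of degree $n-1$ is $nV(\,\cdot\,[n-1],K)$. The formula follows by linearity in $h_K$.

(b) For $\phi=\mu_K$, both sides equal the integral of $\frac12\rho(u)$ over all $(x,u,t)$ with $A\cap(x-K)\cap(u^\perp+tu)\neq\emptyset$. The general case follows by density. ∎

Let $W$ be a Euclidean space of dimension $d\ge1$. On its unit sphere, let $\mathcal T$ multiply the spherical harmonics of degree $m$ by
$$\lambda_m=-2\pi^{1-d/2}\,\mathrm i^m\,\frac{\Gamma(\frac{m+d+1}2)}{\Gamma(\frac{m-1}2)},\qquad\text{and put}\quad\Phi_W=G\circ\mathcal T.$$
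We have $\lambda_1=0$, and the other $\lambda_m$ are non-zero and of order $m^{1+d/2}$. So $\mathcal T$ annihilates $\mathcal L$ and is a topological automorphism of $\mathcal L^\perp$. Consequently $\Phi=\Phi_{\mathbb R^n}$ maps $\mathcal L^\perp$ isomorphically onto $\mathrm{Val}_1^\infty$. Since $\overline{\lambda_m}=(-1)^m\lambda_m$,
$$\overline{\sigma\Phi f}=-\Phi\overline f. \tag{9}$$

The map $\Phi$ is modelled on the Alesker–Fourier transform, whose multipliers were found by Bernig and Hug [7]; see also [10]. We use no result about that transform. The one property we need has a direct proof.

**Lemma 4.2.** *For every non-zero subspace $E\subset W$ and every smooth $f$, we have $(\Phi_Wf)|_E=\Phi_E(f|_E)$.*

*Proof.* Let $\gamma$ be the standard Gaussian density on $W$, and let
$$a_m=-2\pi\,\mathrm i^m\,2^{(1-m)/2}\big/\,\Gamma(\tfrac{m-1}2).$$
These constants do not depend on $d$. We claim that if $f$ is the restriction to the sphere of a homogeneous polynomial $p$ of degree $m$, then
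$$\Phi_Wf(A)=a_m\,\langle p(\partial)h_A,\gamma\rangle, \tag{10}$$
with derivatives taken in the sense of tempered distributions.

If $p$ is harmonic, then $p(-\partial)\gamma=p\gamma$ by Hecke's identity. In polar coordinates,
$$\int_Wh_Ap\gamma\,dx=\pi^{-d/2}\,2^{(m-1)/2}\,\Gamma(\tfrac{m+d+1}2)\int_{|u|=1}h_Ap\,du,$$
which is (10).

For any $p$, the distribution $w=p(\partial)h_A$ is homogeneous of degree $1-m$. Hence
$$\langle\Delta w,\gamma\rangle=\langle x\cdot\nabla w,\gamma\rangle=(1-m)\langle w,\gamma\rangle.$$
As $(1-m)a_{m+2}=a_m$, neither side of (10) changes when $p$ is replaced by $|x|^2p$. Every $p$ is a sum of harmonic polynomials times powers of $|x|^2$, so (10) holds in general.

If $A\subset E$, then $h_A$ is constant along $E^\perp$. Since $\gamma$ is a product density, the right side of (10) is then the same for $(W,p)$ and $(E,p|_E)$. The lemma follows because polynomials are dense in the smooth functions on the sphere. ∎

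Let $\psi_i$ be as in Theorem 1.2. By (5), $\psi_i=G\rho_i$ with $\rho_i$ smooth, positive and even. Hence $\psi_i=\Phi z_i$ with $z_i$ smooth and even. For $d=1$ we have $\lambda_0=1$, so Lemma 4.2 applied to lines gives
$$z_i(x)=\psi_i([0,x])=\int_Sh_{[0,u]}(x)\,\rho_i(u)\,du. \tag{11}$$
Since $\min\rho_i>0$, the function $z_i-\varepsilon|x|$ is convex for small $\varepsilon>0$. Thus $z_i$ is the support function of a body $Z_i$ of class $C^\infty_+$. Up to scale, $Z_i$ is the mixed projection body used in [16].

**Proposition 4.3.** *For all $f,g\in C^\infty(S)$,*
$$\Phi f\cdot\Phi g\cdot\psi_1\cdots\psi_{n-2}=\frac{n!}{2^n}\,V(f,g,Z_1,\dots,Z_{n-2})\,\mathrm{vol}.$$

*Proof.* First let $n=2$. Then $\lambda_m=\mathrm i^m(1-m^2)/2$ and $V(A,f)=\frac12\int_Sh_A(f''+f)$. So $\Phi f=\mathrm i^mFf$ for a harmonic $f$ of degree $m$. For such $f$, Lemma 4.1(a) gives
$$\Phi f\cdot\Phi g=\tfrac12(-\mathrm i)^m\lambda_m\Big(\int_Sfg\Big)\mathrm{vol}=\tfrac12V(f,g)\,\mathrm{vol}.$$
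The case $n=2$ follows by linearity and continuity.

For general $n$, Lemma 4.2 now shows that $\Phi f\cdot\Phi g$ restricts to $\frac12V_E(f|_E,g|_E)\,\mathrm{vol}_E$ on every plane $E$. Apply Lemma 4.1(b) $n-2$ times. For linearly independent normals $u_1,\dots,u_{n-2}$, the resulting sections of $A$ are parallel to $E=\bigcap_iu_i^\perp$. Their areas integrate over $t_1,\dots,t_{n-2}$ to $|u_1\wedge\dots\wedge u_{n-2}|\,\mathrm{vol}(A)$. So the product in question is $\mathrm{vol}$ times
$$2^{1-n}\int_{S\times\dots\times S}V_E(f|_E,g|_E)\,|u_1\wedge\dots\wedge u_{n-2}|\prod_{i=1}^{n-2}\rho_i(u_i)\,du_i.$$
By (6), (11), and the multilinearity and continuity of mixed volumes, this number is $2^{-n}n!\,V(f,g,Z_1,\dots,Z_{n-2})$. ∎

*Proof of Theorem 1.2.* Write $\phi=\Phi f$ with $f\in\mathcal L^\perp$. By Proposition 4.3 with $g=z_{n-1}$, the hypothesis of (b) says that $V(f,Z_1,\dots,Z_{n-1})=0$. Taking $g=\overline f$ and using (9), we get
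$$\overline{\sigma\phi}\cdot\phi\cdot\psi_1\cdots\psi_{n-2}=-\frac{n!}{2^n}\,V(\overline f,f,Z_1,\dots,Z_{n-2})\,\mathrm{vol}.$$
So (b) follows from Theorem 3.3.

For (a), write $\phi\cdot\psi_1\cdots\psi_{n-2}=Fw$ with $w\in\mathcal L^\perp$, and let $\mathcal D$ be the operator (8) for the bodies $Z_i$. Multiply by $\Phi g=G\mathcal Tg$. Lemma 4.1(a) and Proposition 4.3 give
$$\frac1n\int_S\check w\,\mathcal Tg=\frac{n!}{2^n}\int_Sg\,\mathcal Df\qquad\text{for all }g\in C^\infty(S).$$
A multiplier is symmetric for this bilinear pairing, so $\mathcal T\check w=2^{-n}\,n\cdot n!\,\mathcal Df$. Both $\mathcal T$ and $\mathcal D$ are topological automorphisms of $\mathcal L^\perp$. Hence so is $f\mapsto w$, which proves (a). ∎

## 5. Geometric consequences

Let $\mathcal A_1,\dots,\mathcal A_n$ be $(n-1)$-tuples of convex bodies. Place the bodies of $\mathcal A_i$ in the $i$-th summand of $(\mathbb R^n)^n$ and project them to the quotient by the diagonal. The mixed volume of these $n(n-1)$ images is the higher rank mixed volume $\widetilde V(\mathcal A_1,\dots,\mathcal A_n)$ of [16]. Its normalization does not matter below.

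The following is [16, Theorem 1.4], and the deduction follows that paper. There the bodies of $\mathcal A_m$ are also assumed to be centrally symmetric. For a version without that assumption, compare [25].

**Corollary 5.1.** *Let $\mathcal A_1,\dots,\mathcal A_m$ and $\mathcal C_1,\dots,\mathcal C_{n-2}$ be $(n-1)$-tuples of convex bodies, those in the $\mathcal C_i$ being centrally symmetric. Then the numbers $v_{ij}=\widetilde V(\mathcal A_i,-\mathcal A_j,\mathcal C_1,\dots,\mathcal C_{n-2})$ satisfy $(-1)^m\det(v_{ij})\le0$.*

*Proof.* By approximation, we may take all bodies of class $C^\infty_+$. Iterating (3) gives
$$(\mu_{K_1}\cdots\mu_{K_n})(A)=\mathrm{vol}\big(\operatorname{diag}A+K_1\times\dots\times K_n\big).$$
Its part of degree $n$ in $A$ is proportional to $\mathrm{vol}(A)$ times the volume of the image of $K_1\times\dots\times K_n$ in the quotient. By polarization, the product of any $n$ valuations $V(\,\cdot\,,\mathcal B_i)$ is a fixed positive multiple of $\widetilde V(\mathcal B_1,\dots,\mathcal B_n)\,\mathrm{vol}$.

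Write $V(\,\cdot\,,\mathcal A_i)=\Phi f_i$. By (9), $V(\,\cdot\,,-\mathcal A_j)=\Phi\overline{f_j}$. So by Proposition 4.3, $(v_{ij})$ is a positive multiple of the Hermitian matrix with entries $V(f_i,\overline{f_j},Z_1,\dots,Z_{n-2})$. By Theorem 3.3, this matrix is negative semidefinite on a subspace of codimension at most one. Hence all its eigenvalues except the largest are non-positive. The largest is non-negative because $v_{ii}\ge0$. ∎
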